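\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Embeddable CR manifolds without generic embedding]{Embeddable CR manifolds with circle action\\ and no generic embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CR submanifold of complex Euclidean space of CR dimension $d$ and CR codimension $e$ is locally a generic submanifold of $\C^{d+e}$. We show that this has no global counterpart in the smooth category. For all $d,e\geq1$ with $(d,e)\neq(1,1)$ we construct a compact CR submanifold of $\C^{d+e+1}$ with a free circle action which has no generic embedding, even of class $C^1$, into any complex manifold. In particular, in every odd dimension at least five there are compact embeddable CR manifolds of hypersurface type which are not real hypersurfaces.
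\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

This paper compares two meanings of the word \emph{embeddable} in CR geometry. Let $X$ be a smooth CR manifold of type $(d,e)$, that is, of CR dimension $d$ and real dimension $2d+e$. One may ask for a CR embedding of $X$ into a Euclidean or projective space of large dimension. One may also ask for a \emph{generic embedding}: a CR embedding $\iota$ into a complex manifold $(Y,J)$ of dimension $d+e$ such that $d\iota(TX)+J\,d\iota(TX)=TY$ along $X$. For $e=1$ this is a realization of $X$ as a real hypersurface.

The analysis of $\ddbar_b$ yields embeddings of the first kind. Examples are the theorem of Boutet de Monvel~\cite{BdM} on compact strongly pseudoconvex CR manifolds of dimension at least five, and the equivariant Kodaira theorem of Hsiao, Li and Marinescu~\cite{HLM}, which uses a transversal circle action and a positive line bundle in place of a hypothesis on the Levi form. Near each point, a linear projection turns an embedding of the first kind into a generic one. The basic question is whether this can be done globally:
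\begin{quote}
\emph{Is every smooth CR submanifold of complex Euclidean space a generic submanifold of some complex manifold?}
\end{quote}

The answer is positive in many cases. Andreotti and Fredricks~\cite{AF} proved it for real analytic CR manifolds. For compact strongly pseudoconvex manifolds of hypersurface type it follows from work of Ohsawa~\cite{Oh}, Heunemann~\cite{He} and Catlin~\cite{Ca}, and Lempert~\cite{Le} showed that $Y$ can then be taken projective. Cho~\cite{Cho} treated pseudoconvex boundaries of finite type, and Hill and Nacinovich~\cite{HN96} treated pseudoconcave manifolds. If $X$ has a transversal CR circle action, as in~\cite{HLM}, one can take $Y=X\times\R$. In the other direction, Barrett~\cite{Ba} proved that the Reeb foliation of $S^3$ is not the Levi foliation of a smooth hypersurface. His obstruction lives on a compact complex leaf, so it does not occur in Euclidean space. We know of no earlier obstruction for submanifolds of Euclidean space.

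We will prove that the answer is negative for \emph{every} type $(d,e)$ with $d,e\geq1$, with the possible exception of $(1,1)$. We do not decide that three-dimensional case.

We turn to the precise statements. Fix $m\geq2$ and consider on $\C^{m+1}$ the quartic forms
\begin{equation}\label{e-p}
p_{u,v}(z)=p(z)+u\,z_1^2z_2^2+v\,z_0^2z_1^2,\qquad p(z)=z_0^4+\ldots+z_m^4.
\end{equation}
Fix $\ve>0$ small, so that the cones $V_{u,v}=\{p_{u,v}=0\}$ are smooth outside the origin for $|u|,|v|\leq2\ve$. Put
\[
\Delta=\{t\in\C;\,|t-\ve|<\ve\},\qquad
\cA=\{\varphi\in C^\infty(\ol\Delta)\cap\mathcal O(\Delta);\ \varphi(0)=0,\ \sup|\varphi|<2\ve\}.
\]
Thus $0$ is a boundary point of $\Delta$, and $\cA$ is an open subset of a Fr\'echet space. Given $\varphi\in\cA$ we write $p_t=p_{t,\varphi(t)}$ and $V_t=V_{t,\varphi(t)}$.

Let $N\subset\C^l$ be a smooth generic submanifold which contains $0$ and on which the first coordinate $\tau_1$ takes values in $\ol\Delta$. Define
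\begin{equation}\label{e-X}
X_\varphi(N)=\{(z,\tau)\in\C^{m+1}\times N;\ z\in V_{\tau_1},\ |z|=1\}.
\end{equation}
If $N$ has type $(d',e')$, this is a CR submanifold of $\C^{m+l+1}$ of type $(m-1+d',e'+1)$, see Section~\ref{s-CR}. The circle acts freely on it by $(z,\tau)\mapsto(e^{i\theta}z,\tau)$. Let $S_0$ be the fiber over $\tau=0$. Our first result says that a generic embedding restricts the growth of the Taylor coefficients of $\varphi$.

\begin{thm}\label{t-bound}
Fix $m$ and $N$. There are constants $C_k(\nu,\mu)$, indexed by $k,\nu,\mu\in\mathbb N$, with the following property. Let $\varphi\in\cA$, and assume that some neighborhood of $S_0$ in $X_\varphi(N)$ has a generic embedding of class $C^1$ into a complex manifold. Then there exist $\nu,\mu$ such that
\begin{equation}\label{e-bound}
|\varphi^{(k)}(0)|\leq C_k(\nu,\mu)\quad\text{for all }k\geq1.
\end{equation}
\end{thm}

\begin{cor}\label{c-baire}
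For $\varphi$ in a dense $G_\delta$ subset of $\cA$, no neighborhood of $S_0$ in $X_\varphi(N)$ has a generic embedding of class $C^1$.
\end{cor}

The reason is as follows. The fibers of $X_\varphi(N)\to N$ are circle bundles over smooth quartics, whose moduli are $(t,\varphi(t))$. If the family of cones $V_t$ could be continued holomorphically past $t=0$, then these moduli would lie on an analytic curve. An abstract complex manifold $Y$ containing $X_\varphi(N)$ does not supply such a continuation: it need not contain the vertices of the cones, and we have no holomorphic functions on it. But one can construct the continuation to every finite order, with bounds which depend on $Y$ only through two integers.

The use of moduli varying along a line of singular points goes back to Whitney~\cite{Wh}. The order by order extension of functions from a submanifold is modeled on Ueda~\cite{Ue}. For the use of Baire category in CR embedding problems see Forstneri\v{c}~\cite{Fo}. Our functions $\varphi$ are not explicit.

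Suitable choices of $m$ and $N$ give the main result.

\begin{thm}\label{t-main}
Let $d,e\geq1$ and $(d,e)\neq(1,1)$. There is a compact connected smooth CR submanifold $X\subset\C^{d+e+1}$ of type $(d,e)$, on which a linear circle action is free, and which has no generic embedding of class $C^1$ into any complex manifold. Moreover:
\begin{enumerate}
\item[(i)] $X$ can be taken arbitrarily $C^\infty$-close to a fixed real algebraic generic submanifold of the regular part of an algebraic hypersurface of $\C^{d+e+1}$;
\item[(ii)] if $e=1$, the Levi form of $X$ vanishes nowhere;
\item[(iii)] if $d\geq e\geq2$, then $X$ can be taken to lie in a sphere and to have its tangent bundle spanned by the complex tangent vector fields and their first brackets.
\end{enumerate}
\end{thm}

The manifolds in (iii) are Levi nondegenerate, and at each point their Levi form is definite in some conormal direction. So Ohsawa's theorem already fails in CR codimension two. The smallest example in Theorem~\ref{t-main} is a four-manifold in $\C^4$. For $e=1$ the examples are
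\begin{equation}\label{e-hyp}
X_\varphi=\{(z,t)\in\C^{m+1}\times\ol\Delta;\ z\in V_t,\ |t-\ve|^2+(|z|^2-1)^2=\ve^2\}.
\end{equation}
They are not pseudoconvex. Like the manifolds of~\cite{HLM}, they embed equivariantly into projective space. Their circle action is free but not transversal.

The collar problem asks whether a complex manifold with boundary is a domain in a larger complex manifold. Hill~\cite{Hi} showed that this can fail locally, while Hill and Nacinovich~\cite{HN94} proved it for strongly pseudoconvex boundaries. The manifolds \eqref{e-hyp} give a purely global failure.

\begin{cor}\label{c-collar}
For every $n\geq3$ there is a compact complex $n$-manifold $\ol M$ with smooth boundary, locally isomorphic to closures of smoothly bounded domains in $\C^n$, which embeds into $\C^{n+1}$ but into no complex manifold of dimension $n$. Here embeddings are holomorphic in the interior and at least $C^1$ up to the boundary.
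\end{cor}

Section~\ref{s-prelim} fixes notation and states the two results that we quote. Section~\ref{s-szego} proves uniform estimates for the Szeg\H{o} projections of the fibers. The results above are proved in Section~\ref{s-obstruction}.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}\label{s-not}
We write $z=(z_0,z')\in\C\times\C^m$. The letter $\beta$ always denotes a multiindex in $\{0,1,2\}^{m+1}$. The monomials $z^\beta$ span a complement of the ideal generated by the derivatives $\partial p/\partial z_i=4z_i^3$.

For each integer $\nu\geq2$ we make the following choices once and for all. Put $A^*=\{1-1/\nu<|z|<1\}$. Choose a spherical shell $A^1=\{||z|-r_0|<r\}\Subset A^*$ and finitely many open balls $B_a^*\subset A^*$ such that the concentric balls of one third the radius cover $\ol{A^1}$. For $0<\rho\leq1$ let $A^\rho=\{||z|-r_0|<\rho r\}$. Let $B^\rho_a$ be the intersection of $A^\rho$ with the ball obtained by shrinking $B_a^*$ about its center by the factor $(1+\rho)/3$. Then the $B_a^\rho$ cover $A^\rho$, and $B_a^{\rho'}\Subset B_a^\rho\Subset B_a^*$ for $\rho'<\rho$. We set
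\[
U_a^*=V_0\cap B_a^*,\qquad U_a^\rho=V_0\cap B_a^\rho,\qquad U_{ab}^\rho=U_a^\rho\cap U_b^\rho.
\]
Since $V_0=\{p=0\}$, these sets do not depend on $\varphi$. Each $U_a^*$ is a Stein manifold.

\subsection{The CR structure of $X_\varphi(N)$}\label{s-CR}
Put
\[
\mathcal V=\{(z,\tau)\in(\C^{m+1}\setminus\{0\})\times N;\ z\in V_{\tau_1}\}.
\]
Near a point of $\mathcal V$ one can solve $p_{\tau_1}(z)=0$ for one coordinate $z_j$. It becomes a holomorphic function of $\tau_1$, of $\varphi(\tau_1)$ and of the remaining coordinates $\xi\in\C^m$. So $\mathcal V$ is locally the graph of a smooth CR function on $\C^m\times N$. Since each $V_t$ is a cone, $d_\xi|z|^2\neq0$. Hence $(\xi,\tau)$ identifies $X_\varphi(N)$ locally with a smooth generic submanifold of $\C^{m+l}$ of real codimension $e'+1$. This gives the type stated after \eqref{e-X}.

We will use repeatedly that a holomorphic polynomial on $\C^l$ which vanishes on $T_0N$ is zero, because $T_0N$ contains a complex basis of $\C^l$.

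\subsection{Approximation and tubular neighborhoods}

\begin{thm}[{\cite{BT}, \cite[Chapter II]{BCH}}]\label{t-BT}
Let $f$ be a CR function of class $C^1$ on a smooth generic submanifold of $\C^q$. On a neighborhood of any point, $f$ is a $C^1$ limit of holomorphic polynomials.
\end{thm}

\begin{thm}[\cite{DG,Siu}]\label{t-tube}
Let $U$ be a locally closed Stein submanifold of a complex manifold $Y$. There is a biholomorphism from a neighborhood of the zero section of the normal bundle of $U$ onto a neighborhood of $U$ in $Y$ which induces the identity on $U$ and on its normal bundle.
\end{thm}

\section{Uniform estimates for the Szeg\H{o} projection}\label{s-szego}

In this section $V=V_{u,v}$ with $|u|,|v|\leq2\ve$, and all constants are independent of $(u,v)$. Let $S=V\cap\{|z|=1\}$ with the induced metric. Let $T$ be the generator of the circle action, and let $\Pi$ be the orthogonal projection of $L^2(S)$ onto $\operatorname{Ker}\ddbar_b$. Since $S$ may have dimension three, we argue with Fourier components, as in~\cite{HLM}.

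\begin{lem}\label{l-szego}
There are $C$ and $s$ such that $\sup_S|f-\Pi f|\leq C\|\ddbar_bf\|_{C^s(S)}$ for all $f\in C^\infty(S)$. Moreover, $\Pi f$ extends continuously to $V\cap\{|z|\leq1\}$ and holomorphically to $V\cap\{|z|<1\}$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\mathbb{CP}^m$ be the smooth quartic defined by $p_{u,v}$. The $j$-th Fourier component of $L^2(S)$ is $L^2(\Gamma,\mathcal O(j))$, and $\ddbar_b$ acts on it as $\ddbar$. The kernel is zero for $j<0$. For $j\geq0$ it is the space of homogeneous polynomials of degree $j$ modulo $p_{u,v}$. Its dimension does not depend on $(u,v)$, so for each fixed $j$ the first positive eigenvalue of $\ddbar^*\ddbar$ has a uniform positive lower bound.

For large $|j|$ the Bochner--Kodaira formula bounds this eigenvalue below by $c|j|$, with $c>0$ uniform. Indeed, it applies directly to sections when $j<0$. When $j>0$ it applies to $(0,1)$-forms, and $\ddbar$ maps an eigensection with positive eigenvalue to an eigenform with the same eigenvalue. Therefore
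\[
\|g\|_0\leq C\|\ddbar_bg\|_0\quad\text{for smooth }g\perp\operatorname{Ker}\ddbar_b,
\]
where $\|\cdot\|_s$ is the Sobolev norm of order $s$. The system $(\ddbar_b,T)$ has injective symbol, so
\[
\|g\|_{s+1}\leq C_s\big(\|\ddbar_bg\|_s+\|Tg\|_s+\|g\|_0\big).
\]
Now $T$ commutes with $\ddbar_b$ and with $\Pi$. By induction on $s$, applying the inductive hypothesis to $Tg$, we get $\|g\|_s\leq C'_s\|\ddbar_bg\|_s$.

Take $g=f-\Pi f$, first for finite Fourier sums $f$ and then in the limit. This shows that $\Pi f$ is smooth, and the Sobolev inequality gives the estimate. The Fourier series of $\Pi f$ is a series of homogeneous polynomials which converges uniformly on $S$. By the maximum principle on the lines of the cone, it converges uniformly on $V\cap\{|z|\leq1\}$.
\end{proof}

\begin{lem}\label{l-glue}
Fix $\nu$ and $\rho'<\rho$. There is $C$ with the following property. Let $f_a\in\mathcal O(V\cap B_a^\rho)$ satisfy $|f_a-f_b|\leq\eta$ on all overlaps. Then there is a holomorphic function $F$ on $V\cap\{|z|<r_0+\rho'r\}$ such that
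\[
|f_a-F|\leq C\eta\quad\text{on }V\cap B_a^{\rho'}.
\]
\end{lem}

\begin{proof}
Take $\rho'<\rho''<\rho$ and $\chi_a\in C_0^\infty(B_a^\rho)$ with $\sum\chi_a=1$ near $\ol{A^{\rho''}}$. Put $f=\sum\chi_af_a$. On $B_b^\rho$, near $\ol{A^{\rho''}}$, we have $f-f_b=\sum\chi_a(f_a-f_b)$. Hence $f-f_b=O(\eta)$ there, and by the Cauchy estimates $\ddbar f=O(\eta)$ in every $C^s$ norm on $V\cap\ol{A^{\rho''}}$.

Let $r_1<r_2$ be the radii of the shell $A^{\rho''}$. Lemma~\ref{l-szego} gives functions $F_i$, holomorphic on $V\cap\{|z|<r_i\}$ and continuous up to the boundary, with $f-F_i=O(\eta)$ on $V\cap\{|z|=r_i\}$.

For $x\in S$, apply the Cauchy--Pompeiu formula to $\lambda\mapsto(f-F_2)(\lambda x)$ on the annulus $r_1\leq|\lambda|\leq r_2$, at a point $\lambda$ with $\lambda x\in A^{\rho'}$. The area integral and the integral over the outer circle are $O(\eta)$. On the inner circle write $f-F_2=(f-F_1)+(F_1-F_2)$. The first summand is $O(\eta)$. The second is holomorphic inside that circle and contributes nothing. So we can take $F=F_2$.
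\end{proof}

We also need to extend functions from $V$ to a fixed neighborhood of the vertex.

\begin{lem}\label{l-weier}
Let $(u,v)$ be close to $0$, and let $f$ be a bounded holomorphic function on $V\cap\{|z|<\frac12\}$. There are unique holomorphic functions $f_0,\ldots,f_3$ on $\{|z'|<\frac1{10}\}$ such that $f=\sum f_j(z')z_0^j$ on $V\cap\{|z'|<\frac1{10}\}$. They satisfy $|f_j|\leq C\sup|f|$.
\end{lem}

\begin{proof}
The part of $V$ over $\{|z'|<\frac18\}$ lies in $\{|z|<\frac12\}$. Since $p_{u,v}$ is reduced and monic of degree four in $z_0$, Weierstrass division gives existence and uniqueness over this larger ball. Let $\delta_{u,v}(z')$ be the discriminant of $p_{u,v}$. Cramer's rule gives $|\delta_{u,v}f_j|\leq C\sup|f|$.

Each point with $|z'|\leq\frac1{10}$ is the center of a disc in $\{|z'|<\frac18\}$ on whose boundary $\delta_{0,0}\neq0$. By compactness, the discs can be chosen so that $|\delta_{u,v}|\geq c>0$ on all their boundaries, for $(u,v)$ near $0$. The maximum principle gives the bound.
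\end{proof}

We call $\sum f_j(z')z_0^j$ the \emph{Weierstrass extension} of $f$.

\section{The obstruction to generic embedding}\label{s-obstruction}

Until the end of Section~\ref{s-compare}, we fix $\varphi\in\cA$ and a generic $C^1$ embedding $\iota$ of a neighborhood of $S_0$ in $X_\varphi(N)$ into a complex manifold $Y$. Thus $\dim Y=m+l$. We write $t=\tau_1$.

\subsection{Charts along the central cone}

\begin{lem}\label{l-ext}
There is $\nu\geq2$ such that $\iota$ extends to a $C^1$ map on
\[
\{(z,\tau)\in\mathcal V;\ 1-1/\nu<|z|\leq1,\ |\tau|\text{ small}\}
\]
which is holomorphic in $z\in V_t\cap A^*$ and embeds $V_0\cap A^*$. The derivative of $\iota$ with respect to $\tau$ induces a holomorphic isomorphism from the trivial bundle $\C^l$ to the normal bundle of $\iota(V_0\cap A^*)$.
\end{lem}

\begin{proof}
This is the Lewy extension with parameters. Fix $z^0\in S_0$, and use the coordinates $(\xi,\tau)$ of Section~\ref{s-CR} and a chart of $Y$. By Theorem~\ref{t-BT}, near $(z^0,0)$ the map $\iota$ is a $C^1$ limit of polynomial maps $Q_j(\xi,\tau)$. As $X_\varphi(N)$ is generic in these coordinates, the complex Jacobian matrices of the $Q_j$ converge uniformly on it. Their limit is invertible because $\iota$ is a generic embedding.

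Let $(z,\tau)\in\mathcal V$ be close to $(z^0,0)$, with $|z|<1$. The set
\[
\{\zeta\in V_t;\ |\zeta|\leq1,\ \langle\zeta,z^0\rangle=\langle z,z^0\rangle\},
\]
where $\langle\cdot,\cdot\rangle$ is the Hermitian product, is close to $z^0$. Inside the open unit ball it is an analytic set of positive dimension at every point. By the maximum principle, the $Q_j$ and their first derivatives converge uniformly on a neighborhood of $(z^0,0)$ in $\mathcal V\cap\{|z|\leq1\}$. The limit is $C^1$ and holomorphic in $\xi$. Its differential is the restriction of a complex matrix which is continuous, holomorphic in $\xi$, and invertible near $(z^0,0)$.

By boundary uniqueness on each $V_t$, these local extensions agree on a thin shell. The resulting map is an immersion on $V_0$ and is injective on $S_0$. So it embeds $V_0\cap A^*$ when $\nu$ is large. The last assertion follows from the invertibility of the matrix. The isomorphism is independent of the coordinates, since it is the unique complex linear extension of the intrinsic map from $T_0N$ to the normal bundle.
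\end{proof}

Fix this $\nu$. By Theorem~\ref{t-tube} there are biholomorphisms $\Phi_a$ from neighborhoods of $U_a^*\times\{0\}$ in $U_a^*\times\C^l$ onto open subsets of $Y$, which equal $\iota$ on $U_a^*\times\{0\}$ and induce the above trivialization of the normal bundle. We denote points of $U_a^*\times\C^l$ by $(x,w)$, with $x\in V_0\subset\C^{m+1}$. The maps $\iota_a=\Phi_a^{-1}\circ\iota$ and $g_{ab}=\Phi_b^{-1}\circ\Phi_a$ satisfy
\begin{equation}\label{e-iota}
\iota_a(z,\tau)=\big(z+O(|\tau|),\ \tau+o(|\tau|)\big)\quad\text{uniformly for }z\in V_t\cap B_a^1
\end{equation}
as $\tau\to0$ in $N$, and
\begin{equation}\label{e-g}
g_{ab}(x,w)=\big(x+O(|w|),\ w+O(|w|^2)\big),\qquad\iota_b=g_{ab}\circ\iota_a.
\end{equation}
Choose $\mu\in\mathbb N$ such that each $g_{ab}$ is defined on $U_{ab}^1\times\{|w|<1/\mu\}$ and is bounded there by $\mu$, as a map into $\C^{m+1}\times\C^l$.

A quantity will be called \emph{controlled} if it is bounded by a constant which depends only on $m$, $N$, $\nu$, $\mu$ and the order $k$ under consideration. The error terms in \eqref{e-iota} are not controlled, and we will not need them to be.

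\subsection{A normal form with controlled coefficients}

\begin{lem}\label{l-normal}
For every $k\geq0$ there exist a number $\rho>0$ depending only on $k$, maps
\[
(Z_a,W_a):U_a^\rho\times\C^l\longrightarrow\C^{m+1}\times\C^l,\qquad Z_a=x+O(|w|),\quad W_a=w+O(|w|^2),
\]
which are polynomial in $w$ with controlled holomorphic coefficients, and a polynomial
\[
P(Z,W)=p(Z)+\sum_\beta c_\beta(W)Z^\beta,\qquad c_\beta(0)=0,\quad\deg c_\beta\leq k,
\]
with controlled coefficients, such that
\begin{align}
(Z_a,W_a)-(Z_b,W_b)\circ g_{ab}&=O(|w|^{k+1}),\label{e-patch}\\
P(Z_a,W_a)&=O(|w|^{k+1}).\label{e-eq}
\end{align}
\end{lem}

\begin{proof}
For $k=0$ take $Z_a=x$, $W_a=w$ and $P=p$. Suppose that $k\geq1$ and that the lemma holds for $k-1$. We will decrease $\rho$ a fixed finite number of times, each time by half, without further mention.

\smallskip
\emph{Step 1: the patching condition.} Let $(f_a)$ be one component of $(Z_a,W_a)$. Then
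\[
f_a-f_b\circ g_{ab}=\gamma_{ab}(x,w)+O(|w|^{k+1}),
\]
where $\gamma_{ab}$ is homogeneous of degree $k$ in $w$. By the Schwarz lemma and the choice of $\mu$, the composition is defined for $|w|$ less than the inverse of a controlled constant. So the Cauchy estimates show that the coefficients of $\gamma_{ab}$ are controlled. If $k=1$ and $f_a$ is a component of $W_a$, then $\gamma_{ab}=0$ by \eqref{e-g}, and we leave $f_a$ unchanged.

We use the neighboring cones to show that $\gamma$ is a coboundary. Let $\theta\in T_0N$, and let $\tau=\lambda\theta+o(\lambda)$ be a curve in $N$, with $\lambda\downarrow0$. The functions $f_a\circ\iota_a(\cdot,\tau)$ are holomorphic on $V_t\cap B_a^\rho$. By \eqref{e-iota} and \eqref{e-g},
\[
\lambda^{-k}(f_a\circ\iota_a-f_b\circ\iota_b)\longrightarrow\gamma_{ab}(\cdot,\theta)
\]
uniformly as $V_t$ tends to $V_0$. Lemma~\ref{l-glue} gives global functions $F^\tau$ such that
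\[
\limsup_{\lambda\to0}\ \sup\big|\lambda^{-k}(f_a\circ\iota_a-F^\tau)\big|\leq C\max_{a',b'}\sup|\gamma_{a'b'}(\cdot,\theta)|.
\]
By Montel's theorem in the local coordinates $\xi$, along a subsequence the functions $\lambda^{-k}(f_a\circ\iota_a-F^\tau)$ converge to holomorphic functions $\kappa_a^\theta$ on $U_a^\rho$. These satisfy the same bound, and $\kappa_a^\theta-\kappa_b^\theta=\gamma_{ab}(\cdot,\theta)$.

Since $T_0N$ is generic, there are finitely many $\theta_j\in T_0N$ and homogeneous polynomials $q_j$ of degree $k$, depending only on $N$ and $k$, such that $q=\sum q(\theta_j)q_j$ for every homogeneous polynomial $q$ of degree $k$. Put $\kappa_a(x,w)=\sum\kappa_a^{\theta_j}(x)q_j(w)$. Its coefficients are controlled, and $\kappa_a-\kappa_b=\gamma_{ab}$. By \eqref{e-g} we have $\kappa_b\circ g_{ab}=\kappa_b+O(|w|^{k+1})$. Replacing $f_a$ by $f_a-\kappa_a$, we obtain \eqref{e-patch}.

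\smallskip
\emph{Step 2: the equation.} Step 1 changed only terms of degree $k$. Hence
\[
P(Z_a,W_a)=H(x,w)+O(|w|^{k+1}),
\]
with $H$ homogeneous of degree $k$ in $w$. By \eqref{e-patch} and \eqref{e-g}, $H$ does not depend on $a$. So its coefficients are controlled holomorphic functions on $V_0\cap A^\rho$.

By Lemma~\ref{l-glue} with $\eta=0$ and the maximum principle, these coefficients extend with the same bounds to the part of $V_0$ inside the shell. By Cartan's Theorem B and the open mapping theorem, applied to the fixed variety $V_0$, they extend to controlled holomorphic functions on a ball in $\C^{m+1}$ containing $A^\rho$. Sorting the monomials of their Taylor series, we write
\[
H(x,w)=\sum_{i=0}^m4x_i^3R_i(x,w)+\sum_\beta b_\beta(w)x^\beta,
\]
where $R_i$ and $b_\beta$ are homogeneous of degree $k$ in $w$, with controlled coefficients. Replace $Z_a$ by $Z_a-(R_0,\ldots,R_m)$ and $c_\beta$ by $c_\beta-b_\beta$. This gives \eqref{e-eq}. Since the $R_i$ do not depend on $a$, condition \eqref{e-patch} is preserved.
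\end{proof}

\subsection{Comparison with the neighboring cones}\label{s-compare}
Fix $k\geq1$ and the data of Lemma~\ref{l-normal}. In this subsection $O$ and $o$ refer to the limit $\tau\to0$ in $N$, with constants that need not be controlled.

\begin{lem}\label{l-vertex}
For small $\tau\in N$ there are a holomorphic map $h^\tau=\tau+o(|\tau|)$ from a fixed neighborhood of $0\in\C^{m+1}$ to $\C^l$, a point $\zeta^\tau\to0$, and a linear map $\Lambda^\tau\to\operatorname{Id}$, with the following property. The Taylor polynomial of degree four of
\[
G^\tau(Z)=P\big(Z,h^\tau(Z)\big)
\]
at $\zeta^\tau$, written in the variable $y=Z-\zeta^\tau$, equals $p_t(\Lambda^\tau y)+O(|\tau|^{k+1})$.
\end{lem}

\begin{proof}
By \eqref{e-patch}, the holomorphic maps $(Z_a,W_a)\circ\iota_a(\cdot,\tau)$ on the pieces of $V_t$ agree on overlaps up to $O(|\tau|^{k+1})$. By Lemma~\ref{l-glue} they differ by $O(|\tau|^{k+1})$ from a single map $(Z^\tau,W^\tau)$, holomorphic on the intersection of $V_t$ with a ball of radius greater than $\frac12$. By \eqref{e-iota} and \eqref{e-eq},
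\begin{equation}\label{e-three}
Z^\tau=z+O(|\tau|),\qquad W^\tau=\tau+o(|\tau|),\qquad P(Z^\tau,W^\tau)=O(|\tau|^{k+1})
\end{equation}
on a shell of $V_t$. By the maximum principle the same estimates hold on $V_t\cap\{|z|<\frac12\}$.

Replace $Z^\tau$ and $W^\tau$ by their Weierstrass extensions. By Lemma~\ref{l-weier}, the first two estimates in \eqref{e-three} now hold on a fixed neighborhood of $0$ in $\C^{m+1}$. The function $P(Z^\tau,W^\tau)=p+O(|\tau|)$ is a polynomial in $z_0$ of bounded degree. Divide it by the monic polynomial $p_t=p+O(|\tau|)$. The quotient is $E^\tau=1+O(|\tau|)$. The remainder is the Weierstrass extension of $P(Z^\tau,W^\tau)|_{V_t}$, so it is $O(|\tau|^{k+1})$. Thus
\[
P(Z^\tau,W^\tau)=E^\tau p_t+O(|\tau|^{k+1})\quad\text{on a fixed neighborhood of }0.
\]
The map $Z^\tau$ is close to the identity, so it has an inverse on a smaller fixed neighborhood. Put
\[
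h^\tau=W^\tau\circ(Z^\tau)^{-1},\qquad\zeta^\tau=Z^\tau(0),\qquad\Lambda^\tau=E^\tau(0)^{1/4}\big(dZ^\tau(0)\big)^{-1}.
\]
Since $p_t$ is homogeneous of degree four, these have the required properties.
\end{proof}

\begin{lem}\label{l-low}
We have $c_\beta=0$ for $|\beta|\leq3$, and $\zeta^\tau=O(|\tau|^{k+1})$.
\end{lem}

\begin{proof}
Write
\[
G^\tau=Q^\tau+\sum_{|\beta|\leq3}c_\beta(h^\tau)Z^\beta,\qquad Q^\tau=p+\sum_{|\beta|\geq4}c_\beta(h^\tau)Z^\beta.
\]
The function $Q^\tau$ vanishes to order four at $0$ and tends to $p$. Hence its Taylor polynomial of degree three at $\zeta^\tau$ is
\begin{equation}\label{e-cubic}
4\sum_i\zeta_i^\tau y_i^3+o(|\zeta^\tau|).
\end{equation}

Suppose that the $c_\beta$ with $|\beta|\leq3$ are not all zero. Let $j$ be the lowest degree that occurs in them, so that $1\leq j\leq k$, and let $c_{\beta,j}$ be their homogeneous parts of degree $j$. Choose $\theta\in T_0N$ such that
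\[
L(y)=\sum_{|\beta|\leq3}c_{\beta,j}(\theta)y^\beta\neq0,
\]
and take a curve $\tau=\lambda\theta+o(\lambda)$ in $N$. Then $G^\tau=Q^\tau+\lambda^j(L+o(1))$. By Lemma~\ref{l-vertex}, the Taylor polynomial of degree three of $G^\tau$ at $\zeta^\tau$ is $O(\lambda^{k+1})$. Therefore
\[
4\sum_i\zeta_i^\tau y_i^3+\lambda^jL(y)=o(|\zeta^\tau|)+o(\lambda^j).
\]
No monomial $y^\beta$ equals a cube $y_i^3$. So the norm of the left side is at least $c(|\zeta^\tau|+\lambda^j)$ for some $c>0$. This is a contradiction, and the first assertion follows.

Now $G^\tau=Q^\tau$. The polynomial \eqref{e-cubic} is thus $O(|\tau|^{k+1})$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-bound}]
Put $\sigma=h^\tau(0)=\tau+o(|\tau|)$. By Lemmas~\ref{l-vertex} and~\ref{l-low}, the quartic part of $G^\tau$ at the origin satisfies
\begin{equation}\label{e-quartic}
p(y)+\sum_{|\beta|=4}c_\beta(\sigma)y^\beta=p_t(\Lambda^\tau y)+O(|\tau|^{k+1}).
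\end{equation}
Let $\mathcal B$ be the span of the $y^\beta$ with $|\beta|=4$. Consider the map
\[
GL(m+1,\C)\times\mathcal B\longrightarrow\{\text{quartic forms}\},\qquad(\Lambda,b)\longmapsto(p+b)\circ\Lambda.
\]
It is biholomorphic near $(\operatorname{Id},0)$, because the $(m+1)^2$ monomials $y_i^3y_j$ form a basis of a complement of $\mathcal B$. Apply its local inverse to both sides of \eqref{e-quartic}. Denote by $c'$ and $c''$ the polynomials $c_\beta$ which belong to $y_1^2y_2^2$ and to $y_0^2y_1^2$. In view of \eqref{e-p} we get
\begin{equation}\label{e-moduli}
c'(\sigma)=\tau_1+O(|\tau|^{k+1}),\qquad c''(\sigma)=\varphi(\tau_1)+O(|\tau|^{k+1}).
\end{equation}

Let $\varphi_k$ be the Taylor polynomial of $\varphi$ of degree $k$ at $0$. By \eqref{e-moduli}, the polynomial $\varphi_k\circ c'-c''$ is $O(|\tau|^{k+1})$ at the points $\sigma=\tau+o(|\tau|)$, $\tau\in N$. If it had a nonzero term of degree at most $k$, its lowest homogeneous part would vanish on $T_0N$, which is impossible. In the same way, the linear part of $c'(W)$ is $W_1$. Restricting to the first coordinate axis, we find
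\[
c'(s,0,\ldots,0)=s+O(s^2),\qquad\varphi_k\big(c'(s,0,\ldots,0)\big)=c''(s,0,\ldots,0)+O(s^{k+1}).
\]
By inversion of power series, the coefficients of $\varphi_k$ are universal polynomials in the coefficients of $c'$ and $c''$. The latter are controlled, by Lemma~\ref{l-normal}. Since $\nu$ and $\mu$ were chosen independently of $k$, this proves \eqref{e-bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-baire}]
For fixed $\nu,\mu$, condition \eqref{e-bound} defines a closed subset of $\cA$. By Baire's theorem it suffices to show that this subset has no interior point. For $\lambda\geq1$ put
\[
\psi_{k,\lambda}(t)=\lambda^{1/2}\,t^k(1+\lambda t)^{-k}.
\]
Since $\operatorname{Re}t\geq0$ on $\ol\Delta$, the $C^{k-1}(\ol\Delta)$ norm of $\psi_{k,\lambda}$ is $O(\lambda^{-1/2})$, whereas $\psi_{k,\lambda}^{(k)}(0)=k!\,\lambda^{1/2}$. Every neighborhood of a function $\varphi\in\cA$ contains $\varphi+\psi_{k,\lambda}$ for some $k$ and all large $\lambda$. For large $\lambda$ these functions violate \eqref{e-bound}.
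\end{proof}

\subsection{The compact examples}

\begin{proof}[Proof of Theorem~\ref{t-main}]
In each case we take $\varphi$ as in Corollary~\ref{c-baire}.

Let $d\geq1$ and $e\geq2$. Take $m=d+1$ and $N=\partial\Delta\times(S^1)^{e-2}\subset\C^{e-1}$. Then $X_\varphi(N)\subset\C^{d+e+1}$ is compact, connected and of type $(d,e)$, and it has no generic embedding.

Let $d\geq e\geq2$. To obtain (iii), take instead $m=2$, and let $N$ be a product of $e-1$ spheres of radius $\ve$ in spaces $\C^{n_j+1}$, where $n_j\geq1$ and $\sum n_j=d-1$. We center each sphere at $(\ve,0,\ldots,0)$, so that $0\in N$ and $\tau_1\in\ol\Delta$ on $N$. Again $X_\varphi(N)\subset\C^{d+e+1}$ has type $(d,e)$, and it lies in a sphere. The projection onto $N$ is surjective on complex tangent spaces. The fibers and the factors of $N$ are strongly pseudoconvex. Hence the complex tangent vector fields and their first brackets span the tangent bundle.

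Finally, let $d\geq2$ and $e=1$. Take $m=d$, $N=\partial\Delta$ and $X=X_\varphi$ as in \eqref{e-hyp}. Extend $\varphi$ smoothly past $\ol\Delta$. The set $\{(z,t);\,z\neq0,\ p_t(z)=0\}$ is then a smooth manifold of dimension $2d+2$, and its tangent spaces over $\ol\Delta$ are complex. On it, $(t,|z|^2)$ is a submersion with compact connected fibers, and $X_\varphi$ is the preimage of a round two-sphere. So $X_\varphi$ is a compact connected CR submanifold of $\C^{d+2}$ of type $(d,1)$.

The preimage of the equator $|z|=1$ is $X_\varphi(\partial\Delta)$. Its tangent spaces have the same complex span as those of $X_\varphi$. A generic embedding of $X_\varphi$ would therefore restrict to a generic embedding of $X_\varphi(\partial\Delta)$, and there is none.

To prove (ii), evaluate the complex Hessian of the defining function in \eqref{e-hyp} on a vector $v$ tangent to $V_t$ at $z$. The result is
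\[
2(|z|^2-1)|v|^2+2|\langle v,z\rangle|^2.
\]
If $|z|\neq1$, take $v\neq0$ orthogonal to $z$, which is possible since $m\geq2$. If $|z|=1$, take $v=z$. In both cases $v\in T^{1,0}X_\varphi$ and the expression is nonzero.

In all three constructions the action $z\mapsto e^{i\theta}z$ is free. For $\varphi=0$ they give real algebraic generic submanifolds of the regular part of the hypersurface $p(z)+\tau_1z_1^2z_2^2=0$. By Corollary~\ref{c-baire} we may take $\varphi$ arbitrarily close to $0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-collar}]
Take $m=n-1$, and let $\ol M$ be defined by \eqref{e-hyp} with the last equality replaced by $\leq$. The coordinates $(\xi,t)$ identify $\ol M$ locally with closures of smoothly bounded domains in $\C^n$. The inclusion $\ol M\subset\C^{n+1}$ is smooth, and it is holomorphic in the interior. An embedding of $\ol M$ into a complex $n$-manifold would restrict to a generic embedding of $\partial M=X_\varphi$, which does not exist.
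\end{proof}

\end{document}
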